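# The Complexity of Sparse Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much sparsity must be given up in order to minimize a convex function efficiently. For a loss with restricted condition number $\kappa$, we give a first-order method whose $k$-sparse output attains, in the limit, a fraction $\min\{1,k/(\kappa s)\}$ of the decrease attained by the best $s$-sparse point. We also prove that any larger fraction requires exponentially many oracle queries, so the threshold for matching the best $s$-sparse point is $k=\kappa s$, with constant one. At any fixed factor above the threshold, our method reaches accuracy $\varepsilon$ in $O(\sqrt\kappa\log(1/\varepsilon))$ gradient steps, which is the optimal rate even without a sparsity constraint. All of these results also hold for matrices, with rank in place of sparsity.

## 1 Introduction

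Variable selection, compressed sensing and low-rank matrix estimation all ask us to minimize a convex loss using few coordinates or few singular directions. Finding the best model of a given size is NP-hard even for least squares [21]. The usual remedy is to let the algorithm return a somewhat larger model. This paper asks how much larger that model must be, and how quickly it can be found.

Formally, we may query the value and gradient of a loss $f$. Let $w^*$ minimize $f$ over $s$-sparse points, and write
$$\Delta=f(0)-f(w^*). \tag{1}$$
The algorithm must return a $k$-sparse point $\hat w$, where $k\ge s$. We judge it by two measures: its *approximation ratio* $(f(0)-f(\hat w))/\Delta$, and the number of gradients it evaluates. Both depend on the restricted condition number $\kappa=\beta/\alpha$, where $\alpha$ and $\beta$ bound the curvature of $f$ between sparse points.

Greedy selection guarantees the ratio $1-e^{-k/(\kappa s)}$ [7, 8, 24], which never reaches one. Iterative hard thresholding reaches ratio one with $k=O(\kappa^2s)$ [12], and Axiotis and Sviridenko [1, 3] reduced this to $k=O(\kappa s)$. To our knowledge, three questions have remained open.

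1. What is the best ratio that an efficient algorithm can achieve, as a function of $k$, $s$ and $\kappa$?
2. Does rank $O(\kappa s)$ suffice for matrices? The known bounds either are quadratic in $\kappa$ or grow with the accuracy.
3. Can these guarantees be had in about $\sqrt\kappa$ gradient steps, as in unconstrained optimization, rather than $\kappa$?

Our main contribution is to answer all three in the first-order oracle model. The best ratio is $\min\{1,k/(\kappa s)\}$, for vectors and matrices alike, and it can be approached at the accelerated rate.

### 1.1 Adapting Streaming Sparse Regression to Worst-Case Losses

Our starting point is an idea of Steinhardt, Wager and Liang [25]. In their work on streaming regression, they keep every iterate sparse with an $L_1$ penalty $\lambda_t$ that varies over time. Against a comparator $u$, this adds a *cost of sparsity*
$$\sum_t(\lambda_{t-1}-\lambda_t)\big(\|w_t\|_1-\|u\|_1\big) \tag{2}$$
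to the regret. They observe that $\|u\|_1-\|w_t\|_1\le\sqrt s\,\|w_t-u\|_2$ when $u$ is $s$-sparse. Strong convexity then bounds (2) in terms of the very quantity being controlled, and the resulting implicit inequality can be solved.

In [25], the penalty has a known scale because the noise features satisfy statistical assumptions. That paper also tries setting the penalty from the $(k+1)$-st largest coordinate, which needs no such assumptions, but the resulting bound contains an uncontrolled term $\lambda_T\|u\|_1$.

We show that such a penalty pays for itself. Suppose $k$ coordinates have each been shrunk by $\lambda$. Undoing the shrinkage lowers the quadratic upper bound on the loss by $\beta k\lambda^2/2$; we call this the *refund*. The argument of [25] bounds the cost of the penalty by $\beta\kappa s\lambda^2/2$. Thus the refund covers the cost, whatever $\lambda$ is, as soon as $k\ge\kappa s$.

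This suggests iterating with soft thresholding and reporting with hard thresholding. Below, $\sigma_i(z)$ is the $i$-th largest absolute entry of a vector, or the $i$-th singular value of a matrix. The operator $S_\lambda$ replaces each $\sigma_i$ by $(\sigma_i-\lambda)_+$, and $H_k$ keeps only the $k$ largest.

> **Algorithm 1** (soft iterates, hard output). Set $w_0=0$. For $t=0,\dots,T-1$:
>
> 1. $z_t=w_t-\nabla f(w_t)/\beta$ (gradient step)
> 2. $w_{t+1}=S_{\lambda_t}(z_t)$, where $\lambda_t=\sigma_{k+1}(z_t)$ (next iterate)
> 3. $\hat w_{t+1}=H_k(z_t)$ (candidate)
>
> Return the candidate with the smallest loss.

Here is the simplest form of our guarantee.

**Theorem 1.1** (matching the best sparse point). *Under the assumptions of Section 2.1, if $k\ge\kappa s$, then Algorithm 1 returns a $k$-sparse $\hat w$ with $f(\hat w)\le f(w^*)+\kappa\Delta/T$.*

Our analysis of momentum needs a threshold that moves slowly. Algorithm 2 therefore lowers the threshold on a fixed schedule, and stops the first time that more than $k$ coordinates would survive.

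> **Algorithm 2** (accelerated version, with slack $\delta\in(0,1]$). If $\delta\kappa<4$, run Algorithm 1. Otherwise let
> $$\tau=\frac12\sqrt{\frac\delta\kappa},\qquad m=\frac{(1-\tau)(\kappa\tau-1)}{\tau(\kappa-1)},\qquad \theta=\frac{\delta\tau}{12}.$$
> Set $w_{-1}=w_0=\hat w_0=0$ and $\lambda_0=\sigma_1(\nabla f(0))/\beta$. For $t=0,\dots,T-1$:
>
> 1. $y_t=w_t+m(w_t-w_{t-1})$ (momentum step)
> 2. $z_t=y_t-\nabla f(y_t)/\beta$ (gradient step)
> 3. $\hat w_{t+1}=H_k(z_t)$ (candidate)
> 4. If $\sigma_{k+1}(z_t)>\lambda_t$, exit the loop.
> 5. $w_{t+1}=S_{\lambda_t}(z_t)$ and $\lambda_{t+1}=(1-\theta)\lambda_t$ (next iterate)
>
> Return the candidate with the smallest loss, including $\hat w_0$.

### 1.2 Related work

The table lists the model size that earlier methods need in order to guarantee $f(\hat w)\le f(w^*)+\varepsilon$. We write $L=\log(\Delta/\varepsilon)$ and treat $\delta$ as fixed. "Refits" means that each step solves a convex subproblem.

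| Method | Size $k$ | Gradient steps | Setting |
|---|---|---|---|
| Greedy selection [24, 2] | $O(\kappa sL)$ | refits | vectors, matrices |
| Hard thresholding [12] | $O(\kappa^2s)$ | $O(\kappa L)$ | vectors, matrices |
| Adaptive regularization [1] | $O(\kappa s)$ | refits | vectors |
| Regularized hard thresholding [3] | $O(\kappa s)$ | $\tilde O(\kappa L)$ | vectors |
| Regularized local search [3] | $O((\kappa+L)s)$ | refits | matrices |
| Algorithm 2 | $\lceil(1+\delta)\kappa s\rceil$ | $O(\sqrt\kappa L)$ | vectors, matrices |

These papers define $\kappa$ at slightly different sparsity levels. In particular, greedy selection and [1] need smoothness only along one or two coordinates at a time. We return to this point in Section 7.

The greedy ratio can be derived from weak submodularity [7, 8, 13], and for general weakly submodular functions the greedy guarantee is optimal [10]. Our results show that convex losses allow more. Liu and Barber [19] proved that the iterates of any single thresholding operator need $k=\Omega(\kappa^2s)$, and that soft thresholding alone has no guarantee of this type. We avoid their bound because we iterate with one operator and report with another.

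The algorithms closest to Algorithm 2 are the lasso homotopy methods of Xiao and Zhang [27] and Lin and Xiao [18]. The latter is accelerated. These methods solve penalized least squares down to a penalty at the noise level, so their guarantee relative to $w^*$ has an error that does not vanish unless $\nabla f(w^*)=0$. Momentum has also been added to hard thresholding, with guarantees for small $\kappa$ [14].

Axiotis and Sviridenko [1] conjectured that linear dependence on $\kappa$ is unavoidable in polynomial time. Lin, Mirrokni and Woodruff [17] rule out $k=O(\kappa^{1-\gamma}s)$ for least squares, assuming a form of the small-set expansion hypothesis. Our lower bound is of a different kind: it concerns oracle algorithms, is unconditional, and identifies the constant.

Several ingredients besides the idea of [25] have earlier sources. Thresholding at an order statistic is used in compressed sensing [26] and matrix sketching [16]. At a fixed penalty, our bound on its cost is the usual sharp oracle inequality [15], and undoing shrinkage is the principle behind the post-lasso [5]. Our potential function modifies the standard one for accelerated methods [23, 4]. The lower bound hides a planted solution in the manner of [9], and Section 7 uses Maurey's sparsification, as in [24].

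### 1.3 Outline

Section 2 states our assumptions and results. Sections 3 and 4 compute the refund and the cost of sparsity, which together give the analysis of Algorithm 1. Section 5 adds momentum, Section 6 gives the lower bound, and Section 7 refines the dependence on smoothness. The longer calculations are in the appendix.

## 2 Guarantees and Limits for Sparse Optimization

### 2.1 Theoretical Setup

We work in $\mathbb R^d$ or $\mathbb R^{d_1\times d_2}$, with the Euclidean norm $\|\cdot\|$. We set $\sigma_i=0$ when $i$ exceeds the number of entries or singular values, and write
$$\|w\|_0=\#\{i:\sigma_i(w)>0\},\qquad \|w\|_1=\sum_i\sigma_i(w),\qquad \|w\|_\infty=\sigma_1(w).$$
For matrices these are the rank, the nuclear norm and the operator norm. In both settings, we call $w$ *$k$-sparse* if $\|w\|_0\le k$.

We use three standard facts. First, $\|\cdot\|_0$ is subadditive. Second, $\langle v,w\rangle\le\sum_i\sigma_i(v)\sigma_i(w)$, which for matrices is von Neumann's trace inequality. Third, $S_\lambda(z)$ minimizes $\frac12\|w-z\|^2+\lambda\|w\|_1$ over $w$ [6].

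Fix integers $1\le s\le k$. Let $f$ be differentiable, and let $D(w,y)=f(w)-f(y)-\langle\nabla f(y),w-y\rangle$. We make two assumptions, for all $k$-sparse $w$ and all $2k$-sparse $y$.

1. **Restricted strong convexity:** $D(w,y)\ge\frac\alpha2\|w-y\|^2$, where $\alpha>0$.
2. **Restricted smoothness:** $D(w,y)\le\frac\beta2\|w-y\|^2$.

Algorithm 1 needs these only for $k$-sparse $y$. Assumption 1 with $y=0$ makes $f$ coercive on the closed set of $s$-sparse points, so $w^*$ exists. We assume nothing about the size of $\nabla f(w^*)$.

For example, if $f(w)=\frac12\|b-Xw\|^2$, we may take $\alpha$ and $\beta$ to be the extreme eigenvalues of the principal submatrices of $X^\top X$ of order at most $3k$. The approximation ratio is then a ratio of $R^2$ statistics. For weighted low-rank approximation, $f(W)=\frac12\sum_{ij}c_{ij}(W_{ij}-Y_{ij})^2$, we may take them to be the smallest and largest weights.

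### 2.2 Main Results

For $\delta\in[0,1]$, define
$$\rho=\min\left\{1,\ \frac{k}{(1+\delta)\kappa s}\right\}. \tag{3}$$

**Theorem 2.1** (approximation ratio). *For every $\delta\in[0,1]$, the output of Algorithm 1 is $k$-sparse and satisfies*
$$f(0)-f(\hat w)\ge\rho\Delta\left(1-\kappa\min\left\{\frac1T,\ e^{-\delta T/(2\kappa)}\right\}\right). \tag{4}$$

Taking $\delta=0$ gives Theorem 1.1.

**Theorem 2.2** (accelerated convergence). *For $\delta\in(0,1]$, the output of Algorithm 2 is $k$-sparse and satisfies*
$$f(0)-f(\hat w)\ge\rho\Delta-k\Delta\exp\left(-\frac{\delta^{3/2}\,T}{12\sqrt\kappa}\right). \tag{5}$$
*If a bound $\bar\Delta\ge\Delta$ is known and we start instead from $\lambda_0=\sqrt{12\bar\Delta/(\delta k\beta)}$, then the prefactor $k\Delta$ can be replaced by $6\bar\Delta/\delta$.*

Neither algorithm uses $s$, so (4) and (5) hold for all $s\le k$ at once. An iteration evaluates one gradient and one loss. Its other work is $O(d)$ for vectors, and is dominated by one truncated singular value decomposition of rank $k+1$ for matrices.

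The next result shows that the ratio cannot be improved, even for globally well-conditioned losses.

**Theorem 2.3** (lower bound). *Let $\kappa\ge1$, $\delta\in(0,1)$ and $d\ge4\kappa s/\delta$. Consider a randomized algorithm on $\mathbb R^d$ or $\mathbb R^{d\times d}$ that queries $(f,\nabla f)$ at no more than $N$ arbitrary points and returns a $k$-sparse $\hat w$. There is a loss with $\Delta>0$, satisfying Assumptions 1 and 2 for all $w$ and $y$, such that*
$$f(0)-f(\hat w)\le\frac{k}{(1-\delta)\kappa s}\,\Delta$$
*with probability at least $1-(N+1)\pi$. Here, for an absolute constant $c>0$,*
$$\pi=e^{-c\delta^2s/\kappa^2}\ \text{ for vectors},\qquad \pi=e^{-c\delta^2sd/\kappa^2}\ \text{ for matrices}.$$

For fixed $\kappa$ and $\delta$, beating this ratio therefore takes exponentially many queries in $s$. For matrices it takes exponentially many in $d$, even when $s=1$.

### 2.3 Proof Outline and Intuition

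Dividing $f$ by $\beta$ does not change the iterates. In all proofs we therefore take
$$\beta=1,\qquad \alpha=q:=1/\kappa.$$

To handle all ratios at once, we compare with a random point $u$, equal to $w^*$ with probability $\rho$ and to $0$ otherwise. This randomness appears only in the analysis. We have
$$\mathbb Ef(u)=f(0)-\rho\Delta,\qquad \mathbb E\|u\|_0\le\rho s\le\frac{qk}{1+\delta}. \tag{6}$$
Our goal is to find a candidate whose loss is nearly as small as $\mathbb Ef(u)$.

**Staying sparse.** Thresholding keeps every iterate in the region where Assumptions 1 and 2 apply. When the sparsity budget is used in full, we also collect the refund.

**Paying for the penalty.** The penalty favors $w_t$ over $u$ by at most $\lambda\sqrt{\rho s}$ times their root mean square distance. Strong convexity and the refund together absorb this term.

**Moving the threshold.** With momentum, the penalty becomes part of the potential function, and each change of threshold adds one term of (2). As in [25], we bound that term by the potential itself.

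## 3 Thresholding with a Sparsity Budget

Fix a point $y$, let $z=y-\nabla f(y)$, and define the quadratic model
$$M(w)=f(y)+\langle\nabla f(y),w-y\rangle+\tfrac12\|w-y\|^2.$$
Up to an additive constant, $M(w)=\frac12\|w-z\|^2$.

**Lemma 3.1** (one thresholding step). *Let $\lambda\ge0$ and $w^+=S_\lambda(z)$. For every $v$,*
$$M(w^+)+\lambda\|w^+\|_1+\tfrac12\|w^+-v\|^2\le M(v)+\lambda\|v\|_1. \tag{7}$$
*If $y$ is $2k$-sparse and $\lambda\ge\sigma_{k+1}(z)$, then $w^+$ is $k$-sparse, and both $f(w^+)$ and $f(H_k(z))$ are at most $M(w^+)$. If moreover $\lambda=\sigma_{k+1}(z)$, then*
$$f(H_k(z))\le M(w^+)-\frac{k\lambda^2}2. \tag{8}$$

*Proof.* The point $w^+$ minimizes the $1$-strongly convex function $M+\lambda\|\cdot\|_1$, which gives (7). If $\lambda\ge\sigma_{k+1}(z)$, then $w^+$ is $k$-sparse and
$$\|w^+-z\|^2=\sum_{i\le k}\min\{\sigma_i(z),\lambda\}^2+\|H_k(z)-z\|^2.$$
The sum is nonnegative, and it equals $k\lambda^2$ when $\lambda=\sigma_{k+1}(z)$. Finally, $f\le M$ on $k$-sparse points by Assumption 2. ∎

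## 4 Paying for Sparsity

We next record the inequality behind the argument of [25]. We keep an extra term, $\operatorname{tail}(w)=\sum_{i>s}\sigma_i(w)$, which is needed only in Section 7.

**Lemma 4.1** (cost of sparsity). *For every $w$,*
$$\mathbb E\|u\|_1-\|w\|_1\le\sqrt{\rho s}\,\big(\mathbb E\|w-u\|^2\big)^{1/2}-\operatorname{tail}(w). \tag{9}$$

*Proof.* Obtain $g$ from $u$ by replacing each nonzero $\sigma_i(u)$ with $1$. Then $\langle g,u\rangle=\|u\|_1$, $\|g\|^2=\|u\|_0$, and $\langle g,w\rangle\le\|w\|_1-\operatorname{tail}(w)$. Hence
$$\|u\|_1-\|w\|_1+\operatorname{tail}(w)\le\langle g,u-w\rangle\le\sqrt{\|u\|_0}\,\|w-u\|.$$
Take expectations and apply Cauchy–Schwarz. ∎

Two elementary lemmas handle the start of the iteration and its convergence.

**Lemma 4.2** (initial conditions). *We have $\frac q2\|w^*\|^2\le\Delta$ and $\frac12\|\nabla f(0)\|_\infty^2\le\Delta$.*

**Lemma 4.3** (solving the recursion). *Let $\delta\in[0,1]$ and $0\le p\le q/(1+\delta)$. Suppose that real numbers $g_t$ and $r_t$ satisfy*
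$$g_{t+1}\le\frac{1-q}2r_t^2-\frac{1-p}2r_{t+1}^2\qquad(0\le t<T). \tag{10}$$
*Then $\min_{1\le t\le T}g_t\le\frac12r_0^2\min\{1/T,\ e^{-\delta qT/2}\}$.*

*Proof of Theorem 2.1.* Let $r_t^2=\mathbb E\|w_t-u\|^2$, and let $M_t$ be the model at $y=w_t$. Assumption 1 gives $M_t(u)\le f(u)+\frac{1-q}2\|w_t-u\|^2$. Apply (7) with $v=u$, take expectations, and use (9):
$$M_t(w_{t+1})-\mathbb Ef(u)\le\frac{1-q}2r_t^2-\frac12r_{t+1}^2+\lambda_t\sqrt{\rho s}\,r_{t+1}-\lambda_t\operatorname{tail}(w_{t+1}). \tag{11}$$
Drop the last term and subtract the refund (8). Since
$$\lambda_t\sqrt{\rho s}\,r_{t+1}-\frac{k\lambda_t^2}2\le\frac{\rho s}{2k}\,r_{t+1}^2,$$
we obtain (10) with $g_t=f(\hat w_t)-\mathbb Ef(u)$ and $p=\rho s/k$. By (6), $p\le q/(1+\delta)$. By Lemma 4.2, $\frac12r_0^2=\frac\rho2\|w^*\|^2\le\rho\kappa\Delta$. Lemma 4.3 now gives (4). ∎

## 5 Acceleration with a Moving Threshold

In this section $\delta\kappa\ge4$, so that $q\le\tau\le\frac14$. Define
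$$\eta=\frac\delta4,\qquad \xi=q-\tau^2=(1-\eta)q,\qquad K=\frac k{1+2\eta}.$$
Let $M_t$ be the model at $y_t$. Set $A_0=f(0)-\mathbb Ef(u)$, and let
$$
\begin{aligned}
A_{t+1}&=M_t(w_{t+1})-\mathbb Ef(u),\\
B_t&=\|w_t\|_1-\mathbb E\|u\|_1,\\
Q_t&=\tfrac12\mathbb E\|w_t-(1-\tau)w_{t-1}-\tau u\|^2+\tfrac\xi2\,\mathbb E\|w_{t-1}-u\|^2.
\end{aligned}
$$
By Lemma 3.1, $A_t$ is an upper bound on both $f(w_t)-\mathbb Ef(u)$ and $f(\hat w_t)-\mathbb Ef(u)$. Our potential function is
$$\Phi_t(\lambda)=A_t+Q_t+\lambda B_t.$$

The classical analysis takes $\tau=\sqrt q$, so that $\xi=0$ and $Q_t$ does not control the distance from $w_t$ to $u$. We use less momentum. This leaves nearly all of the curvature available to pay for the penalty, which is what preserves the sharp constant.

**Lemma 5.1** (contraction at a fixed threshold). *If $w_{t+1}=S_\lambda(z_t)$ for some $\lambda\ge\sigma_{k+1}(z_t)$, then $\Phi_{t+1}(\lambda)\le(1-\tau)\Phi_t(\lambda)$.*

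**Lemma 5.2** (cost of sparsity with momentum). *For any points $w_{t-1},w_t$ and any $\mu\ge0$, we have $Q_t+\mu B_t\ge-K\mu^2/2$.*

Lowering the threshold changes the potential by $-\theta\lambda_tB_{t+1}$. Lemma 5.2, applied at twice the current threshold, bounds this change in terms of the potential. Since $\theta$ is small compared with $\tau$, the contraction dominates.

**Lemma 5.3** (tracking the threshold). *Suppose that $\Phi_0(\lambda_0)\le\eta K\lambda_0^2$, and that $A_t\ge0$ for every iterate $w_t$ computed by Algorithm 2. Then $\Phi_t(\lambda_t)\le\eta K\lambda_t^2$ for every such iterate.*

Together, Lemmas 5.2 and 5.3 give $A_t\le k\lambda_t^2/2$. If the loop runs to the end, this bound decays geometrically. If the loop exits early, the refund cancels the remaining error. Appendix A.2 completes the proof of Theorem 2.2 along these lines.

## 6 Lower Bounds

The hard instances make all sparse directions look equally good, and hide one in which the curvature is low.

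Let $\iota$ be the all-ones vector or the identity matrix. For a closed convex set $C$ containing $0$, define
$$f_C(w)=\tfrac12\|w\|^2-\langle\iota,w\rangle-\tfrac{1-q}2\operatorname{dist}(w,C)^2.$$
The function $\frac12\operatorname{dist}(w,C)^2$ is convex and has the $1$-Lipschitz gradient $w-\Pi_C(w)$, where $\Pi_C$ is the projection onto $C$. Hence $f_C$ satisfies Assumptions 1 and 2 everywhere, and $f_C(0)=0$. The oracle's answer at $w$ depends on $C$ only through $\Pi_C(w)$.

Let $P$ be the indicator vector of a uniformly random set of $s$ coordinates. In the matrix case, let $P$ be the orthogonal projector onto a uniformly random $s$-dimensional subspace. In both cases $\mathbb EP=\frac sd\iota$. Define
$$C_0=\{z:\|z\|_\infty\le\kappa\},\qquad C_P=\left\{z\in C_0:\ \left\langle P-\tfrac sd\iota,\ z\right\rangle\le\tfrac{\delta s}4\right\}.$$

**Lemma 6.1** (gap between the instances). *Every $k$-sparse $w$ has $f_{C_0}(w)\ge-k/2$. If $d\ge4\kappa s/\delta$, then $f_{C_P}(\kappa P)\le-(1-\delta)\kappa s/2$.*

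**Lemma 6.2** (the planted direction is hidden). *Under the conditions of Theorem 2.3, each fixed $z\in C_0$ satisfies $\mathbb P(z\notin C_P)\le\pi$.*

*Proof of Theorem 2.3.* Fix the algorithm's random bits and run it on $f_{C_0}$. Its queries and its output form a set of at most $N+1$ points that does not depend on $P$. By Lemma 6.2, with probability at least $1-(N+1)\pi$, the projections of all these points onto $C_0$ lie in $C_P$. They are then also the projections onto $C_P$.

On this event the algorithm behaves identically on $f_{C_P}$, and $f_{C_P}(\hat w)=f_{C_0}(\hat w)\ge-k/2$. Since $\kappa P$ is $s$-sparse, Lemma 6.1 shows that $f_{C_P}$ has $\Delta\ge(1-\delta)\kappa s/2$. Averaging over the random bits and then fixing a suitable $P$ proves the theorem. ∎

**The number of gradient steps.** For fixed $\delta$, the rate in Theorem 2.2 is also optimal among deterministic methods. We use the following classical bound [22, 23]. Suppose $\kappa$ exceeds an absolute constant, $\varepsilon\le\Delta/\kappa^2$, and $n$ is at least a large constant times $\sqrt\kappa\log(\Delta/\varepsilon)$. Then every deterministic first-order method needs $\Omega(\sqrt\kappa\log(\Delta/\varepsilon))$ queries to reach accuracy $\varepsilon$ on some quadratic in $n$ variables with condition number $\kappa$ and initial gap $\Delta$.

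Place this quadratic on $n\le s$ coordinates of a vector, or on one row of a matrix, and add $\beta/2$ times the squared norm of the other entries. The global minimizer is then $s$-sparse, so the same bound applies to our problem for every $k$.

## 7 Smoothness along Single Coordinates

Greedy methods depend only on the smoothness $\beta_1$ of $f$ along $1$-sparse directions, which can be much smaller than $\beta$. When our assumptions hold globally, a third choice of threshold gives the ratio in terms of $\kappa_1=\beta_1/\alpha$, at the price of $s$ extra coordinates.

**Theorem 7.1** (approximation ratio with coordinate smoothness). *Suppose that Assumptions 1 and 2 hold for all $w$ and $y$, and that $D(w,y)\le\frac{\beta_1}2\|w-y\|^2$ whenever $w-y$ is $1$-sparse. Using $T+k$ gradients, we can find a $(k+s)$-sparse $\hat w$ that satisfies (4), for every $\delta\in[0,1]$, with*
$$\rho=\min\left\{1,\ \frac k{(1+\delta)\kappa_1s}\right\}.$$

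In particular, sparsity or rank $\lceil\kappa_1s\rceil+s$ suffices to match $w^*$ to any accuracy. The losses of Section 6 satisfy the hypothesis with $\beta_1=\beta$, so the leading term $\kappa_1s$ cannot be improved.

## 8 Discussion

We have shown that $\min\{1,k/(\kappa s)\}$ is the best approximation ratio available to query-efficient algorithms for sparse and low-rank convex optimization, and that it can be approached at the accelerated rate. The upper bounds come from one comparison: the cost of sparsity, bounded as in [25], against the refund from undoing the shrinkage.

Some questions remain. We do not know whether the factor $\delta^{-3/2}$ in the iteration count is necessary. Theorem 7.1 uses dense iterates, and we have not obtained it under restricted convexity alone. Our algorithms assume known curvature bounds and exact truncated singular value decompositions. Finally, the hard losses are not quadratic, so Theorem 2.3 leaves open whether polynomial-time algorithms can achieve a better constant for explicitly given least-squares problems.

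## Appendix A: Proofs

### A.1 Proofs for Section 4

*Proof of Lemma 4.2.* The function $c\mapsto f(cw^*)$ is minimized at $c=1$, so $\langle\nabla f(w^*),w^*\rangle=0$. Thus $\Delta=D(0,w^*)\ge\frac q2\|w^*\|^2$.

For the second claim, $w=H_1(-\nabla f(0))$ is $s$-sparse, and Assumption 2 gives $f(w^*)\le f(w)\le f(0)-\frac12\|\nabla f(0)\|_\infty^2$. ∎

*Proof of Lemma 4.3.* Since $p\le q$, we have $g_{t+1}\le\frac{1-q}2(r_t^2-r_{t+1}^2)$. Summing gives $\min_tg_t\le r_0^2/(2T)$, which also settles the case $\delta=0$.

Now let $\delta>0$, so that $p<1$. We may assume that every $g_t$ is positive. Then (10) gives $r_{t+1}^2\le\gamma r_t^2$, where
$$\gamma=\frac{1-q}{1-p}\le1-(q-p)\le1-\frac{\delta q}2.$$
Since $1-q\le\gamma$, we conclude that $g_T\le\frac{1-q}2r_{T-1}^2\le\frac12\gamma^Tr_0^2$. ∎

### A.2 Proofs for Section 5

*Proof of Lemma 5.1.* The iterates $w_{t-1}$ and $w_t$ are $k$-sparse, so $y_t$ is $2k$-sparse. Fix a value of $u$ and write
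$$e=w_t-u,\qquad h=w_t-w_{t-1},\qquad v=(1-\tau)w_t+\tau u.$$
Then $y_t-u=e+mh$ and $y_t-v=\tau e+mh$. Applying Assumption 1 at $w_t$ and at $u$ to the affine part of $M_t$ gives
$$M_t(v)\le(1-\tau)f(w_t)+\tau f(u)-\frac{\tau q}2\|e+mh\|^2+\frac12\|\tau e+mh\|^2.$$
Also, $\|v\|_1\le(1-\tau)\|w_t\|_1+\tau\|u\|_1$.

Substitute both bounds in (7), add $\frac\xi2\|e\|^2-f(u)-\lambda\|u\|_1$ to each side, and take expectations. Since $f(w_t)-\mathbb Ef(u)\le A_t$, we get
$$\Phi_{t+1}(\lambda)\le(1-\tau)(A_t+\lambda B_t)+\frac12\mathbb E\Big[\|\tau e+mh\|^2-\tau q\|e+mh\|^2+\xi\|e\|^2\Big].$$
In the same notation,
$$Q_t=\frac12\mathbb E\Big[\|\tau e+(1-\tau)h\|^2+\xi\|e-h\|^2\Big]. \tag{12}$$
It therefore suffices to prove that
$$\|\tau e+mh\|^2-\tau q\|e+mh\|^2+\xi\|e\|^2\le(1-\tau)\Big[\|\tau e+(1-\tau)h\|^2+\xi\|e-h\|^2\Big].$$
We compare coefficients, using $\xi=q-\tau^2$ and $m=\frac{(1-\tau)(\tau-q)}{\tau(1-q)}\ge0$.

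- The coefficient of $\|e\|^2$ is $(1-\tau)q$ on both sides.
- The coefficient of $2\langle e,h\rangle$ is $m\tau(1-q)$ on the left and $(1-\tau)(\tau-q)$ on the right. These are equal.
- The coefficient of $\|h\|^2$ is at most $m^2$ on the left and at least $(1-\tau)^3$ on the right.

It remains to check that $m^2\le(1-\tau)^3$. Since $\tau^2\le q$, we have $(\tau-q)(1+\tau)\le\tau(1-q)$, and so $m\le\frac{1-\tau}{1+\tau}$. The claim follows because $(1+\tau)^2(1-\tau)\ge1$ for $0\le\tau\le\frac12$. ∎

*Proof of Lemma 5.2.* With $e$ and $h$ as above,
$$e=[\tau e+(1-\tau)h]+(1-\tau)(e-h).$$
By Cauchy–Schwarz and (12),
$$\mathbb E\|e\|^2\le\left(1+\frac{(1-\tau)^2}\xi\right)2Q_t=\frac{1-2\tau+q}\xi\,2Q_t\le\frac{2Q_t}\xi,$$
where the last step uses $q\le\tau$.

Next, $(1+\delta)(1-\delta/4)\ge1+\delta/2$ for $\delta\le1$, so (6) gives $\rho s/\xi\le K$. Lemma 4.1 then yields $-B_t\le\sqrt{2KQ_t}$. Hence $-\mu B_t\le Q_t+K\mu^2/2$. ∎

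*Proof of Lemma 5.3.* We use induction on $t$. Suppose that the bound holds at time $t$ and that $w_{t+1}$ is computed. By Lemma 5.1,
$$\Phi':=\Phi_{t+1}(\lambda_t)\le(1-\tau)\eta K\lambda_t^2.$$
Lemma 5.2 with $\mu=2\lambda_t$, together with $A_{t+1}\ge0$, gives
$$-\lambda_tB_{t+1}\le Q_{t+1}+\lambda_tB_{t+1}+2K\lambda_t^2\le\Phi'+2K\lambda_t^2.$$
Therefore
$$\Phi_{t+1}(\lambda_{t+1})=\Phi'-\theta\lambda_tB_{t+1}\le(1+\theta)\Phi'+2\theta K\lambda_t^2\le\big[(1+\theta-\tau)\eta+2\theta\big]K\lambda_t^2.$$
Since $\theta=\eta\tau/3$ and $\eta\le\frac14$, we have $(2+3\eta)\theta\le\eta\tau$. The bracket is thus at most $(1-2\theta)\eta\le(1-\theta)^2\eta$, which completes the induction. ∎

*Proof of Theorem 2.2.* If $\delta\kappa<4$, the result follows from Theorem 2.1. Indeed, in that case $\rho\kappa\le\min\{k,4/\delta\}$ and $\delta/(2\kappa)\ge\delta^{3/2}/(4\sqrt\kappa)$.

Suppose now that $\delta\kappa\ge4$. If $\nabla f(0)=0$, then $\Delta=0$ by Assumption 1, and the candidate $\hat w_0=0$ suffices. Otherwise $\Delta>0$ by Lemma 4.2, and both choices of $\lambda_0$ are positive.

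*Initialization.* We have
$$\Phi_0(\lambda_0)=\mathbb E\Big[f(0)-f(u)+\frac q2\|u\|^2-\lambda_0\|u\|_1\Big].$$
If $\lambda_0=\|\nabla f(0)\|_\infty$, this is at most $0$, by Assumption 1 at $y=0$. For the other choice, Lemma 4.2 and $\eta K\ge\delta k/6$ give $\Phi_0(\lambda_0)\le2\Delta\le\eta K\lambda_0^2$.

If some candidate has loss at most $\mathbb Ef(u)$, we are done. Assume that none does. Then $A_t>0$ for every iterate, so Lemma 5.3 applies.

*The loop cannot exit early.* Suppose that it exits at time $t$, and let $\mu=\sigma_{k+1}(z_t)>\lambda_t$. Because $A_t+Q_t\ge0$,
$$\Phi_t(\mu)\le\frac\mu{\lambda_t}\Phi_t(\lambda_t)\le\eta K\mu\lambda_t\le\eta K\mu^2.$$
For the analysis only, define $w_{t+1}=S_\mu(z_t)$. Lemmas 5.1 and 5.2 give
$$A_{t+1}\le\Phi_{t+1}(\mu)+\frac{K\mu^2}2\le\Big(\eta+\frac12\Big)K\mu^2=\frac{k\mu^2}2.$$
By (8), $f(\hat w_{t+1})\le\mathbb Ef(u)$, which contradicts our assumption.

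*Conclusion.* The loop therefore runs for $T$ steps, and Lemmas 5.2 and 5.3 give
$$f(\hat w_T)-\mathbb Ef(u)\le A_T\le\frac{k\lambda_T^2}2\le\frac{k\lambda_0^2}2\,e^{-2\theta T}.$$
Here $2\theta=\delta^{3/2}/(12\sqrt\kappa)$. For the first choice of $\lambda_0$, Lemma 4.2 gives $k\lambda_0^2/2\le k\Delta$. For the second, $k\lambda_0^2/2=6\bar\Delta/\delta$. ∎

### A.3 Proofs for Section 6

*Proof of Lemma 6.1.* We have $\langle\iota,w\rangle\le\|w\|_1$ and $\operatorname{dist}(w,C_0)^2=\sum_i(\sigma_i(w)-\kappa)_+^2$. Hence $f_{C_0}(w)\ge\sum_i\varphi(\sigma_i(w))$, where
$$\varphi(\sigma)=\frac{\sigma^2}2-\sigma-\frac{1-q}2(\sigma-\kappa)_+^2.$$
This function is convex, and $\varphi'(1)=0$ because $\kappa\ge1$. Thus $\varphi\ge\varphi(1)=-\frac12$. Since $\varphi(0)=0$, the first claim follows.

For the second claim, let $v=P-\frac sd\iota$. Then $\|v\|^2=\langle v,P\rangle=s(1-s/d)$. The set $C_P$ lies in the half-space $\{z:\langle v,z\rangle\le\delta s/4\}$, so
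$$\operatorname{dist}(\kappa P,C_P)\ge\frac{\kappa s(1-s/d)-\delta s/4}{\sqrt s}\ge\kappa\sqrt s\left(1-\frac\delta{2\kappa}\right).$$
It follows that
$$f_{C_P}(\kappa P)\le\frac{\kappa^2s}2-\kappa s-\frac{1-q}2\,\kappa^2s\left(1-\frac\delta\kappa\right)\le-(1-\delta)\frac{\kappa s}2.$$
∎

*Proof of Lemma 6.2.* For vectors, $\langle P,z\rangle$ is a sum of $s$ numbers in $[-\kappa,\kappa]$, sampled without replacement. By Hoeffding's inequality [11], such a sum exceeds its mean by $a$ with probability at most $e^{-a^2/(2s\kappa^2)}$. Take $a=\delta s/4$.

For matrices, write $P=UU^\top$, where $U$ consists of the first $s$ columns of a Haar-distributed $O\in SO(d)$. The function $F(O)=\operatorname{tr}(U^\top zU)=\langle P,z\rangle$ satisfies
$$|F(O)-F(O')|\le\|U-U'\|\big(\|zU\|+\|z^\top U'\|\big)\le2\kappa\sqrt s\,\|O-O'\|.$$
An $\ell$-Lipschitz function on $SO(d)$ exceeds its mean by $a$ with probability at most $\exp\big(-(d-2)a^2/(24\ell^2)\big)$ [20, Theorem 5.17]. Take $a=\delta s/4$ and $\ell=2\kappa\sqrt s$, and note that $d\ge4$. ∎

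### A.4 Proofs for Section 7

*Proof of Theorem 7.1.* Define $u$ using the value of $\rho$ in the theorem, and let
$$V(w)=f(w)+\frac{\beta_1}{2k}\operatorname{tail}(w)^2.$$
We first find a point where $V$ is small, and then sparsify it.

Run steps 1 and 2 of Algorithm 1, but choose $\lambda_t\ge0$ to solve
$$k\lambda_t=\beta_1\operatorname{tail}(S_{\lambda_t}(z_t)).$$
A solution exists because the right side is continuous, nonnegative and nonincreasing in $\lambda_t$. Since the assumptions now hold globally, (11) and the bound $f(w_{t+1})\le M_t(w_{t+1})$ remain valid. Our choice of $\lambda_t$ turns (11) into
$$V(w_{t+1})-\mathbb Ef(u)\le\frac{1-q}2r_t^2-\frac12r_{t+1}^2+\lambda_t\sqrt{\rho s}\,r_{t+1}-\frac{k\lambda_t^2}{2\beta_1}.$$
Maximizing the right side over $\lambda_t$ gives (10) with $p=\beta_1\rho s/k\le q/(1+\delta)$. By Lemmas 4.2 and 4.3, the iterate $w$ with the smallest value of $V$ satisfies (4), with $V(w)$ in place of $f(\hat w)$.

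Now let $b=(w-H_s(w))/k$, so that $\|b\|_1=\operatorname{tail}(w)/k$. Set $v_0=w$. For $i=1,\dots,k$, put $y=v_{i-1}-b$ and choose a $1$-sparse $a_i$ with $\|a_i\|=\|b\|_1$ and
$$\langle\nabla f(y),a_i\rangle=-\|b\|_1\|\nabla f(y)\|_\infty\le\langle\nabla f(y),b\rangle.$$
Set $v_i=y+a_i$. By coordinate smoothness and then convexity,
$$f(v_i)\le f(y)+\langle\nabla f(y),b\rangle+\frac{\beta_1}2\|b\|_1^2\le f(v_{i-1})+\frac{\beta_1}2\|b\|_1^2.$$
The point $\hat w=v_k=H_s(w)+\sum_ia_i$ is $(k+s)$-sparse, and summing over $i$ gives $f(\hat w)\le V(w)$. ∎
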